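\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introprop}[introthm]{Proposition}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Leb}{Leb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}

\title[Disintegration of elementary equivalence]{Disintegration of elementary equivalence\\ from a trace identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gao and Jekel that elementarily equivalent direct integrals of tracial factors are fiberwise elementarily equivalent, provided that their diffuse parts have infinite multiplicity. The proof rests on an identity that writes the absolute value of the trace in a factor as a $\sup$--$\inf$ of the trace of one polynomial. This identity trades connectives for quantifiers, and quantifiers commute with direct integrals. The argument uses no ultraproducts and no theorems from model theory. It also gives an explicit proof of the affine reduction theorem for factors due to Ben Yaacov, Ibarluc\'ia, and Tsankov.
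\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

By von Neumann's reduction theory \cite{vN49}, every separable tracial von Neumann algebra is a direct integral of factors, and the algebra determines these factors up to isomorphism. The continuous model theory of Farah, Hart, and Sherman \cite{FHS14} leads to the same question for the coarser relation of elementary equivalence, written $\equiv$. Farah and Ghasemi \cite{FG24} proved that the theories of the fibers determine the theory of the integral, and they conjectured a converse. The conjecture was confirmed by Gao and Jekel \cite{GJ24} and, independently, by Ben Yaacov, Ibarluc\'ia, and Tsankov \cite[Theorem 20.13]{BYIT24}.

Both proofs pass through a general theory. Gao and Jekel construct ultrafibers, which generalize ultraproducts. They develop center-valued interpretations of formulas, prove a {\L}o\'s theorem for them, and then apply the Keisler--Shelah theorem. They also outline a second route for the diffuse case, through definability of the center and Ben Yaacov's results on randomizations \cite{BY13}. Ben Yaacov, Ibarluc\'ia, and Tsankov work with the Choquet theory of type spaces in affine logic, and their result covers all simplicial theories. The purpose of this note is to show that, for tracial von Neumann algebras, one polynomial identity can take the place of these tools.

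\subsection{Results}

Consider a direct integral $\int_\Omega^\oplus (M_\omega,\tau_\omega)\,d\mu(\omega)$ over a standard Borel probability space. Its \emph{diffuse part} lies over $\Omega^d = \{\omega : \mu(\{\omega\}) = 0\}$; when this set is not null, we give it the normalized measure $\mu^d$. Following \cite{GJ24}, the diffuse part is \emph{stable under tensorization with $L^\infty[0,1]$} if $\Omega^d$ is null or there is an isomorphism
\[
\Phi\colon (\Omega^d,\mu^d) \to (\Omega^d \times [0,1], \mu^d \otimes \Leb)
\quad\text{with}\quad
M_{\pi_1(\Phi(\omega))} \equiv M_\omega \text{ for a.e.\ } \omega.
\]
Here $\pi_1$ is the projection onto the first coordinate, and isomorphisms of probability spaces are understood modulo null sets. We prove the main theorem of \cite{GJ24} in full.

\begin{introthm}[Gao--Jekel] \label{thm: main}
For $i = 1,2$, let $(\Omega_i,\mu_i)$ be a standard Borel probability space. Let
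\[
(M,\tau) = \int_{\Omega_1}^\oplus (M_\omega,\tau_\omega)\,d\mu_1(\omega), \qquad
(N,\sigma) = \int_{\Omega_2}^\oplus (N_\omega,\sigma_\omega)\,d\mu_2(\omega),
\]
where all fibers are separable tracial factors and both diffuse parts are stable under tensorization with $L^\infty[0,1]$. If $(M,\tau) \equiv (N,\sigma)$, then some isomorphism $f\colon (\Omega_1,\mu_1) \to (\Omega_2,\mu_2)$ satisfies $(M_\omega,\tau_\omega) \equiv (N_{f(\omega)},\sigma_{f(\omega)})$ for almost every $\omega$.
\end{introthm}

The difficulty is that the value of a formula in $M$ is usually not the integral of its values in the fibers. Traces and quantifiers commute with integration, but nonlinear connectives do not. We therefore remove the connectives \emph{in the fibers}, before integrating. This is possible because every element $a$ of a tracial factor $(P,\tau)$ satisfies
\begin{equation} \label{eq: key}
|\tau(a)| = \sup_{\norm{y} \le 1}\, \inf_{\norm{z} \le 1}\, \re \tau\bigl( q(y,z)\, a \bigr),
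\qquad\text{where } q(y,z) = y + (zy - yz)z^*.
\end{equation}
Call a formula \emph{affine} if it has the form
\[
Q_1 v_1 \cdots Q_k v_k \, \re \tr (p(\overline{x},\overline{v})),
\]
where $k \geq 0$, each $Q_j$ is $\sup$ or $\inf$, and $p$ is a $*$-polynomial. The absolute value, the constants, and the linear operations generate a dense set of connectives, so \eqref{eq: key} yields the following.

\begin{introprop} \label{prop: reduction}
For every formula $\varphi(\overline{x})$ and every $\epsilon > 0$, there is an affine formula $\psi(\overline{x})$ such that $|\varphi^P(\overline{a}) - \psi^P(\overline{a})| \le \epsilon$ for all tracial factors $P$ and all tuples $\overline{a}$ from the unit ball of $P$.
\end{introprop}

It follows that the theory of $M$ determines $\int \varphi^{M_\omega}\,d\mu_1(\omega)$ for every sentence $\varphi$. With one more quantifier it also determines the masses of the atoms, so the atomic and diffuse parts can be handled in one statement. We view the theory $\Th(P)$ of a factor $P$ as a point of a compact metrizable space; see \S\ref{subsec: distribution}.

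\begin{introprop} \label{prop: distribution}
Let $M$ and $N$ be direct integrals as in Theorem \ref{thm: main}, with no stability assumption. If $M \equiv N$, then the random variables $\omega \mapsto (\mu_1(\{\omega\}), \Th(M_\omega))$ and $\omega \mapsto (\mu_2(\{\omega\}), \Th(N_\omega))$ have the same distribution.
\end{introprop}

What we contribute is the proofs, since both propositions are essentially known. Proposition \ref{prop: distribution} repackages what is shown in \cite[\S 4]{GJ24}. Up to the choice of language, Proposition \ref{prop: reduction} is the \emph{affine reduction} theorem \cite[Corollary 29.9]{BYIT24}, and that paper is the closest precursor of our approach. There the theorem is deduced from the fact that the affine type spaces are Bauer simplices, and the authors remark that explicit syntactic proofs of affine reduction seem difficult in general. To our knowledge, the identity \eqref{eq: key} and the use of \eqref{eq: atoms} below to recover the atoms are new.

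The remaining ingredients are borrowed, and we include the arguments for completeness. Prenex forms and the lattice approximation of connectives are standard in continuous logic \cite{BYU10}, and Bagheri \cite[\S 2]{Bag25} notes that affine reduction only needs to be checked on quantifier-free formulas. Lemma \ref{lem: integral} is a special case of the {\L}o\'s theorem for direct integrals in \cite[\S 8]{BYIT24}, which follows earlier work of Bagheri \cite{Bag10}. Dixmier averaging is also the source of the control over the center in \cite[Lemma 4.2]{FHS13} and \cite{GJ24}. Lemma \ref{lem: Rokhlin} goes back to Rokhlin \cite{Rok49}, and we prove it with conditional distribution functions, as is done in \cite[\S 4.2]{GJ24}.

\subsection{Notation}

A \emph{tracial von Neumann algebra} $(P,\tau)$ is a von Neumann algebra with a faithful normal tracial state. We write $(P)_1$ for its operator norm unit ball and $\norm{a}_2 = \tau(a^*a)^{1/2}$. Separability refers to $\norm{\cdot}_2$. Tracial factors include the matrix algebras.

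\emph{Formulas} are built from the basic formulas $\re\tr(p(\overline{x}))$ by applying continuous functions $\R^k \to \R$, called \emph{connectives}, and the quantifiers $\sup_y$ and $\inf_y$. Here $p$ is a non-commutative $*$-polynomial with complex coefficients, possibly with a constant term, so $\im \tr(p) = \re\tr(-ip)$ is included. The value $\varphi^P(\overline{a})$ is computed with $\tau$ in place of $\tr$ and with all variables ranging over $(P)_1$. By induction, each formula is bounded by a constant that does not depend on $P$ or $\overline{a}$. A \emph{sentence} is a formula without free variables, and $P \equiv P'$ means that every sentence has the same value in $P$ and $P'$.

We use the following standard properties of a direct integral $(M,\tau) = \int_\Omega^\oplus (M_\omega,\tau_\omega)\,d\mu(\omega)$ with separable fibers. The bounded measurable sections form a $*$-algebra under pointwise operations, which contains the bounded measurable scalar functions. The algebra $M$ is its quotient by the null sections, with the essential supremum norm and the trace $\tau(a) = \int \tau_\omega(a(\omega))\,d\mu(\omega)$. There are measurable sections $e_1, e_2,\dots$ such that $(e_n(\omega))_n$ is a $\norm{\cdot}_2$-dense sequence in $(M_\omega)_1$ for each $\omega$, and $\omega \mapsto e_{n(\omega)}(\omega)$ is a measurable section whenever $n\colon \Omega \to \N$ is measurable. We always represent an element of $(M)_1$ by a section with values in the unit balls.

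Beyond basic measure theory, we quote only Dixmier's averaging theorem, the Stone--Weierstrass theorem, and three textbook facts on standard Borel spaces listed in \S\ref{subsec: proof}.

\subsection{Organization}

The proof occupies two sections.
\begin{itemize}
\item \S\ref{sec: affine} proves \eqref{eq: key} and Proposition \ref{prop: reduction}, and evaluates affine formulas in a direct integral.
\item \S\ref{sec: disintegration} deduces Proposition \ref{prop: distribution} and Theorem \ref{thm: main}.
\end{itemize}

\section{Affine formulas} \label{sec: affine}

\subsection{The trace identity}

For a tracial factor $(P,\tau)$, Dixmier's averaging theorem \cite[Part III, Chapter 5]{Dix81} states that for each $y \in P$, the scalar $\tau(y)1$ lies in the norm-closed convex hull of $\{uyu^* : u \in P \text{ unitary}\}$.

\begin{lemma} \label{lem: key}
The identity \eqref{eq: key} holds for every tracial factor $(P,\tau)$ and every $a \in P$.
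\end{lemma}

\begin{proof}
If $y$ is a scalar, then $q(y,z) = y$ for all $z$. Taking for $y$ a scalar of modulus one with $y\tau(a) = |\tau(a)|$, we see that the right-hand side is at least $|\tau(a)|$.

If $u$ is unitary, then $q(y,u) = uyu^*$ for all $y$. The continuous real-linear functional $b \mapsto \re\tau(ba)$ has the same infimum on a set as on its closed convex hull. So for every $y \in (P)_1$, Dixmier's theorem gives
\[
\inf_{z \in (P)_1} \re\tau(q(y,z)a) \le \inf_{u \text{ unitary}} \re \tau(uyu^*a) \le \re\bigl(\tau(y)\tau(a)\bigr) \le |\tau(a)|. \qedhere
\]
\end{proof}

\subsection{Removing the connectives}

\begin{proof}[Proof of Proposition \ref{prop: reduction}]
In this proof, formulas are evaluated only on unit balls of tracial factors. We identify two formulas that agree there, and approximation means uniform approximation there.

We first show that the affine formulas in $\overline{x}$ form a vector lattice containing the constants. Let
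\[
\psi = \mathbf{Q}\overline{v}\, \re\tr(p(\overline{x},\overline{v})), \qquad
\psi' = \mathbf{Q}'\overline{v}'\, \re\tr(p'(\overline{x},\overline{v}')),
\]
where $\mathbf{Q}\overline{v}$ and $\mathbf{Q}'\overline{v}'$ are strings of quantifiers over disjoint tuples of variables. Then $\psi + \psi' = \mathbf{Q}\overline{v}\,\mathbf{Q}'\overline{v}'\, \re\tr(p + p')$. For $c \in \R$, the constant $c$ is $\re\tr(c1)$, and $c\psi$ is obtained by replacing $p$ with $cp$ and, if $c < 0$, exchanging $\sup$ with $\inf$. To take the positive part of $\psi$, we may replace $p$ with $(p + p^*)/2$, so that $\tr(p)$ is real. The function $t \mapsto \max(t,0) = (t + |t|)/2$ is continuous and nondecreasing, so it commutes with both quantifiers. Hence Lemma \ref{lem: key} gives, with new variables $y$ and $z$,
\[
\max(\psi,0) = \mathbf{Q}\overline{v}\; \frac{\tr(p) + |\tr(p)|}{2}
= \mathbf{Q}\overline{v}\, \sup_y\, \inf_z\, \re\tr\Bigl( \frac{1 + q(y,z)}{2}\, p \Bigr).
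\]
This formula is affine. Therefore so are $\max(\psi,\psi') = \psi' + \max(\psi - \psi',0)$ and $\min(\psi,\psi') = -\max(-\psi,-\psi')$.

We now approximate $\varphi$ by induction on its construction. Basic formulas are affine. Applying a quantifier keeps a formula affine and does not increase the error of an approximation. Finally, let $\varphi = F(\varphi_1,\dots,\varphi_k)$, where each $\varphi_i$ can be approximated, and choose $C$ with $|\varphi_i| \le C - 1$ for all $i$. Since $F$ is uniformly continuous on $[-C,C]^k$, there are affine formulas $\psi_i$ with $|\psi_i| \le C$ such that $F(\psi_1,\dots,\psi_k)$ is within $\epsilon/2$ of $\varphi$. By the lattice form of the Stone--Weierstrass theorem, the vector lattice generated by the constants and the coordinate functions is dense in $C([-C,C]^k;\R)$. Choose $G$ in this lattice within $\epsilon/2$ of $F$. Then $G(\psi_1,\dots,\psi_k)$ is affine by the previous paragraph, and it is within $\epsilon$ of $\varphi$.
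\end{proof}

\subsection{Affine formulas in direct integrals}

\begin{lemma} \label{lem: integral}
Let $(M,\tau) = \int_\Omega^\oplus (M_\omega,\tau_\omega)\,d\mu(\omega)$ have separable fibers. If $\psi(\overline{x})$ is affine and $\overline{a}$ is a tuple from $(M)_1$, then $h(\omega) = \psi^{M_\omega}(\overline{a}(\omega))$ is measurable and $\psi^M(\overline{a}) = \int h\,d\mu$.
\end{lemma}

\begin{proof}
We use induction on the number of quantifiers. If there are none, this is the definition of $\tau$. Suppose that $\psi = \sup_y \chi(\overline{x},y)$; the case of $\inf$ follows by a change of sign. The trace of a $*$-polynomial is $\norm{\cdot}_2$-Lipschitz on the unit ball, and quantifiers do not increase Lipschitz constants. So $\chi^{M_\omega}$ is $\norm{\cdot}_2$-continuous, and
\[
h(\omega) = \sup_{n} \chi^{M_\omega}(\overline{a}(\omega),e_n(\omega)).
\]
By the induction hypothesis, $h$ is measurable, and every $b \in (M)_1$ satisfies
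\[
\chi^M(\overline{a},b) = \int \chi^{M_\omega}(\overline{a}(\omega),b(\omega))\,d\mu(\omega) \le \int h\,d\mu.
\]
Given $\epsilon > 0$, let $n(\omega)$ be the least $n$ with $\chi^{M_\omega}(\overline{a}(\omega),e_n(\omega)) > h(\omega) - \epsilon$. Then $b(\omega) = e_{n(\omega)}(\omega)$ defines an element of $(M)_1$ with $\chi^M(\overline{a},b) \ge \int h\,d\mu - \epsilon$.
\end{proof}

\section{Recovering the fibers} \label{sec: disintegration}

\subsection{The joint distribution of masses and theories} \label{subsec: distribution}

In this subsection, $(M,\tau) = \int_\Omega^\oplus (M_\omega,\tau_\omega)\,d\mu(\omega)$ is a direct integral of separable tracial factors over a standard Borel probability space. A quantity attached to such direct integrals is an \emph{elementary invariant} if it takes the same value on any two that are elementarily equivalent. For a formula $\varphi(x)$ and $a \in (M)_1$, put
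\[
I_\varphi(a) = \int \varphi^{M_\omega}(a(\omega))\,d\mu(\omega).
\]
By Proposition \ref{prop: reduction} and Lemma \ref{lem: integral}, the integrand is a uniform limit of measurable functions, so this makes sense.

\begin{lemma} \label{lem: invariant}
For all formulas $\varphi_1(x),\dots,\varphi_m(x)$ and every continuous $F\colon \R^m \to \R$, the number
\[
\inf_{a \in (M)_1} F\bigl(I_{\varphi_1}(a),\dots,I_{\varphi_m}(a)\bigr)
\]
is an elementary invariant.
\end{lemma}

\begin{proof}
By Proposition \ref{prop: reduction}, choose affine formulas $\psi_{i,\ell}(x)$ within $1/\ell$ of $\varphi_i(x)$ on all tracial factors. Lemma \ref{lem: integral} gives $|\psi_{i,\ell}^M(a) - I_{\varphi_i}(a)| \le 1/\ell$ for all $a \in (M)_1$. Since $F$ is uniformly continuous on bounded sets, the number in question is the limit, as $\ell \to \infty$, of the values in $M$ of the sentences $\inf_x F(\psi_{1,\ell}(x),\dots,\psi_{m,\ell}(x))$. These sentences do not depend on the direct integral.
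\end{proof}

To treat theories as random variables, list the affine sentences with coefficients in $\Q[i]$ as $\theta_1,\theta_2,\dots$, and let $C_j$ be a bound for $|\theta_j|$. For a tracial factor $P$, set
\[
\Th(P) = (\theta_j^P)_{j \in \N} \in T, \qquad\text{where } T = \prod_{j \in \N} [-C_j,C_j].
\]
Changing one coefficient of an affine sentence by $\delta$ changes its value by at most $|\delta|$. So by Proposition \ref{prop: reduction}, tracial factors $P$ and $P'$ are elementarily equivalent if and only if $\Th(P) = \Th(P')$. Define
\[
w(\omega) = \mu(\{\omega\}), \qquad X(\omega) = \Th(M_\omega).
\]
The function $w$ is Borel because it vanishes off a countable set. The map $X$ is measurable by Lemma \ref{lem: integral}, and after discarding a null set we may assume that it is Borel.

We detect the atoms by a kernel that concentrates on the diagonal, in the spirit of Wiener's lemma on the atoms of a measure on the circle. The kernel is chosen to be a polynomial so that Lemma \ref{lem: invariant} applies.

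\begin{proof}[Proof of Proposition \ref{prop: distribution}]
By the Stone--Weierstrass theorem, a probability measure on $[0,1] \times T$ is determined by the integrals of the monomials in the coordinates. A monomial in the $\theta_j$ is a sentence, and every sentence is a difference of two nonnegative sentences. It therefore suffices to show that
\[
\int w(\omega)^k\, \varphi^{M_\omega}\,d\mu(\omega)
\]
is an elementary invariant for each integer $k \ge 0$ and each sentence $\varphi \ge 0$. Here $w^0 = 1$.

For $a \in (M)_1$ and $n \in \N$, let $\xi_a(\omega) = \re\tau_\omega(a(\omega)) \in [-1,1]$ and
\[
w_{a,n}(\omega) = \int \Bigl( 1 - \tfrac14 \bigl(\xi_a(\omega) - \xi_a(\omega')\bigr)^2 \Bigr)^n d\mu(\omega').
\]
The integrand lies in $[0,1]$ and equals $1$ at $\omega' = \omega$, so $w \le w_{a,n} \le 1$. On the other hand, since $\Omega$ is standard Borel, there is a Borel injection $\xi\colon \Omega \to [0,1]$. For $a(\omega) = \xi(\omega)1$, the integrand tends to $0$ at every $\omega' \neq \omega$, and so $w_{a,n} \to w$ pointwise. By bounded convergence,
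\begin{equation} \label{eq: atoms}
\int w(\omega)^k\, \varphi^{M_\omega}\,d\mu(\omega)
= \inf_{n \in \N}\ \inf_{a \in (M)_1} \int w_{a,n}(\omega)^k\, \varphi^{M_\omega}\,d\mu(\omega).
\end{equation}

Fix $n$ and expand the powers in $w_{a,n}(\omega)^k$. This writes the integral on the right of \eqref{eq: atoms} as a polynomial, depending only on $n$ and $k$, in finitely many of the numbers
\[
\int \xi_a(\omega)^j\,d\mu(\omega) = I_{(\re\tr x)^j}(a),
\qquad
\int \xi_a(\omega)^j\, \varphi^{M_\omega}\,d\mu(\omega) = I_{(\re\tr x)^j \varphi}(a)
\qquad (j \ge 0).
\]
By Lemma \ref{lem: invariant}, the infimum over $a$ is an elementary invariant for each $n$. Hence so is the left-hand side of \eqref{eq: atoms}.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}} \label{subsec: proof}

The rest is measure theory. We use the following facts about standard Borel spaces; see \cite[15.6, 15.2, and 17.35]{Kec95}.
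\begin{enumerate}
\item Every standard Borel space admits a Borel injection into $[0,1]$.
\item A Borel injection between standard Borel spaces has a Borel image and a Borel inverse on that image. Hence it is an isomorphism from any probability measure to its pushforward.
\item If $(\Omega,\mu)$ is a standard Borel probability space and $X\colon \Omega \to T$ is Borel with distribution $\nu$, then there is a Borel family $(\mu_t)_{t \in T}$ of probability measures on $\Omega$ such that $\omega \mapsto (X(\omega),\omega)$ has distribution $\int \delta_t \otimes \mu_t\,d\nu(t)$.
\end{enumerate}

\begin{lemma} \label{lem: Rokhlin}
Let $(\Omega,\mu)$, $X$, and $\nu$ be as in \textup{(3)}. Then there is an isomorphism
\[
\Theta\colon (\Omega \times [0,1], \mu \otimes \Leb) \to (T \times [0,1], \nu \otimes \Leb)
\quad\text{with}\quad \pi_1 \circ \Theta = X \circ \pi_1 \text{ a.e.}
\]
\end{lemma}

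\begin{proof}
Fix a Borel injection $\iota\colon \Omega \times [0,1] \to [0,1]$, and let $\rho_t = \iota_*(\mu_t \otimes \Leb)$. The map $A(\omega,r) = (X(\omega),\iota(\omega,r))$ is a Borel injection that carries $\mu \otimes \Leb$ to $\rho = \int \delta_t \otimes \rho_t\,d\nu(t)$.

Each $\rho_t$ is atomless, so $G_t(s) = \rho_t([0,s])$ is continuous, with $G_t(0) = 0$ and $G_t(1) = 1$. For $r \in [0,1]$, let $H_t(r) = \min\{s \in [0,1] : G_t(s) \ge r\}$. Then $G_t(H_t(r)) = r$, so $H_t$ is injective. Moreover, $H_t(r) \le s$ if and only if $r \le G_t(s)$. This shows that $(t,r) \mapsto H_t(r)$ is Borel and that $H_t$ carries $\Leb$ to $\rho_t$. Thus $B(t,r) = (t,H_t(r))$ is a Borel injection that carries $\nu \otimes \Leb$ to $\rho$. By (2), we may take $\Theta = B^{-1} \circ A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
For $i = 1,2$, let $w_i$ and $X_i$ be the functions on $\Omega_i$ defined in \S\ref{subsec: distribution}. By Proposition \ref{prop: distribution}, the pairs $(w_1,X_1)$ and $(w_2,X_2)$ have a common distribution $\lambda$. We need an isomorphism $f$ with $X_2 \circ f = X_1$ almost everywhere.

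For $s > 0$ and $t \in T$, the set $\{w_i = s,\ X_i = t\}$ consists of points of mass $s$. It therefore has exactly $\lambda(\{(s,t)\})/s$ elements, for both values of $i$. Choosing bijections between corresponding sets defines $f$ on the countable set of atoms, in a way that preserves masses and theories.

The sets $\Omega_i^d = \{w_i = 0\}$ have the same measure $c = \lambda(\{0\} \times T)$. If $c = 0$, we are done. Otherwise, the distribution of $X_i$ on $(\Omega_i^d,\mu_i^d)$ is the measure $\nu(S) = \lambda(\{0\} \times S)/c$, for both values of $i$. Let $\Phi_i$ be given by the stability hypothesis, and let $\Theta_i$ be given by Lemma \ref{lem: Rokhlin} for $(\Omega_i^d,\mu_i^d)$ and $X_i$. Then
\[
\Psi_i = \Theta_i \circ \Phi_i\colon (\Omega_i^d,\mu_i^d) \to (T \times [0,1], \nu \otimes \Leb)
\]
is an isomorphism with $\pi_1 \circ \Psi_i = X_i \circ \pi_1 \circ \Phi_i = X_i$ almost everywhere. Setting $f = \Psi_2^{-1} \circ \Psi_1$ on $\Omega_1^d$ completes the construction.
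\end{proof}

\end{document}
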